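\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\cBE}{c_{\mathrm{BE}}}

\begin{document}
\title{\bf Sharp stability of reverse Sobolev inequalities of order
$\gamma\in(\frac n2,\frac n2+1)$ on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract:}
Gong, Yang and Zhang proved an explicit stability estimate for the reverse Sobolev
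inequality on $\Sp^n$ of order $\gamma\in(\frac n2+1,\frac n2+2)$. In the remaining range
$\gamma\in(\frac n2,\frac n2+1)$, K\"onig obtained stability with a non-explicit constant
$\cBE$. We prove a stability estimate in this range, for every $n\ge1$, with the constant
$c_*=\Gamma(\frac n2)\Gamma(\frac n2+\gamma)/(2\Gamma(n)\Gamma(\gamma))$, which is optimal
under a center of mass condition. It comes from a sharp reversed Hardy--Littlewood--Sobolev
(HLS) inequality for centered densities. We then show that
$c_*<\cBE<\frac{4\gamma}{n+2\gamma+2}$, that $\cBE$ is attained, and that $1-\cBE$ has
exact order $(\log n)/n$ as $n\to\infty$ with $\gamma-\frac n2$ fixed.

\medskip
\noindent{\bf 2020 MSC:} 46E35, 26D10, 43A90}

\section{Introduction}

The conformally covariant operator $P_{2\gamma}$ on $\Sp^n\subset\R^{n+1}$ acts on the
space $\mathscr H_l$ of spherical harmonics of degree $l$ as multiplication by
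$\Gamma(l+\frac n2+\gamma)/\Gamma(l+\frac n2-\gamma)$. We take all integrals and norms with
respect to the uniform \emph{probability} measure $\mathrm d\xi$, write $\bar f=\int f$, and put
\[
a_{2\gamma}(f)=\int fP_{2\gamma}f,\qquad
S_\gamma=\frac{\Gamma(\frac n2+\gamma)}{\Gamma(\frac n2-\gamma)},\qquad
p=\frac{2n}{n-2\gamma},\qquad
f_\varphi=(\det\mathrm d\varphi)^{1/p}f\circ\varphi,
\]
where $\varphi$ is a conformal transformation of $\Sp^n$ and $\det\mathrm d\varphi>0$ is its
Jacobian. For $\gamma<\frac n2$, the sharp Sobolev inequality \cite{Lieb,Beckner} reads
\begin{equation}\label{RS}
\Def(f):=a_{2\gamma}(f)-S_\gamma\|f\|_p^2\ge0 .
\end{equation}
For $\gamma-\frac n2\in(0,1)\cup(1,2)$ the exponent $p$ is negative, but \eqref{RS} remains
true for $0<f\in H^\gamma(\Sp^n)$, with equality exactly on
$\mathcal M=\{c\,1_\varphi:c>0,\ \varphi\text{ conformal}\}$. This reverse Sobolev inequality
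is due to Frank, K\"onig and Tang \cite{FKT}, after work of Hang and Yang \cite{HY} and Hang
\cite{Hang}. The question of its stability was raised in \cite{FKT}.

Gong, Yang and Zhang \cite{GYZ} gave the first answer, and K\"onig \cite{K} gave a version in
the form of Bianchi and Egnell \cite{BE}. Since $a_{2\gamma}$ is indefinite, K\"onig uses
\[
\mathsf d(f)=\inf\{a_{2\gamma}(f-h):h\in\mathcal M,\ f-h\perp T_h\mathcal M\},\qquad
\cBE=\inf_{0<f\in H^\gamma\setminus\mathcal M}\frac{\Def(f)}{\mathsf d(f)},
\]
with orthogonality taken with respect to $a_{2\gamma}$. The known results are as follows.

\begin{thmA}
{\rm(i) \cite{GYZ,K}} Let $\gamma\in(\frac n2+1,\frac n2+2)$ and $0<f\in H^\gamma$. If
$\int f_\varphi\,\xi\ud\xi=0$, then $\Def(f)\ge a_{2\gamma}(f_\varphi-\overline{f_\varphi})$.
Moreover $\cBE=1$, and $\cBE$ is not attained.

{\rm(ii) \cite{K}} Let $\gamma\in(\frac n2,\frac n2+1)$. Then
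$0<\cBE\le\frac{4\gamma}{n+2\gamma+2}$, and the upper bound is strict if $n\ge2$.
\end{thmA}

The positivity in (ii) is proved by compactness and gives no explicit constant. Whether $\cBE$
is attained in this range is left open in \cite{K}. From now on we assume
\[
\sigma:=\gamma-\frac n2\in(0,1),\qquad\text{and we set}\qquad
c_*=\frac{\Gamma(\frac n2)\,\Gamma(n+\sigma)}{2\,\Gamma(n)\,\Gamma(\frac n2+\sigma)} .
\]
We will see that $\frac12<2^{\sigma-1}<c_*<1$. Our main result is the sharp counterpart of
Theorem A(i).

\begin{thm}\label{T1}
Let $n\ge1$, $\gamma\in(\frac n2,\frac n2+1)$ and $0<f\in H^\gamma(\Sp^n)$. There is a conformal
transformation $\varphi$ with $\int f_\varphi^{\,p-1}\xi\ud\xi=0$. For any such $\varphi$, the
function $h=\overline{f_\varphi}\,(\det\mathrm d\varphi^{-1})^{1/p}\in\mathcal M$ satisfies
\begin{equation}\label{main}
\Def(f)\ge c_*\,a_{2\gamma}(f-h)\ge c_*\,\mathsf d(f).
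\end{equation}
If $f\notin\mathcal M$, then $a_{2\gamma}(f-h)>0$ and the first inequality is strict. The
constant $c_*$ in the first inequality is optimal, already for even $f$ and
$\varphi=\mathrm{id}$.
\end{thm}

In \cite{GYZ}, inequality \eqref{RS} was derived by duality from the reversed HLS inequality of
Dou and Zhu \cite{DZ}. In the same way, we derive Theorem \ref{T1} from the following
improvement of that inequality. Let $q=\frac n{n+\sigma}$, so that $\frac1p+\frac1q=1$.

\begin{thm}\label{T2}
Let $n\ge1$ and $0<\sigma<1$. If $0\le g\in L^1(\Sp^n)$ and $\int g\,\xi\ud\xi=0$, then
\begin{equation}\label{HLS}
2c_*\iint\Big(\frac{|\xi-\eta|}2\Big)^{2\sigma}g(\xi)g(\eta)\ud\xi\ud\eta
\ge c_*\|g\|_1^2+(1-c_*)\|g\|_q^2 .
\end{equation}
Equality holds only for constant $g$, and the coefficient of $\|g\|_1^2$ is optimal.
\end{thm}

The inequality of Dou and Zhu says that the left side is at least $\|g\|_q^2$. As
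$\|g\|_q\le\|g\|_1$, \eqref{HLS} is stronger. Next we turn to K\"onig's constant.

\begin{thm}\label{T3}
For all $n\ge1$ and $\gamma\in(\frac n2,\frac n2+1)$, the constant $\cBE$ is attained by a
positive function, and
\[
c_*<\cBE<\frac{4\gamma}{n+2\gamma+2}.
\]
\end{thm}

\begin{thm}\label{T4}
For each $\sigma\in(0,1)$ there is $C=C(\sigma)$ such that, for $\gamma=\frac n2+\sigma$ and
all $n\ge2$,
\[
\frac{\log n}{Cn}\le1-\cBE\le\frac{C\log n}n .
\]
Moreover, $\liminf_{n\to\infty}\frac n{\log n}(1-\cBE)\ge1-\sigma$.
\end{thm}

\begin{rem}
We do not determine $\cBE$ exactly. For $n=\gamma=1$, Theorem \ref{T3} gives
$\frac\pi4<\cBE<\frac45$. The strict upper bound for $n=1$ contrasts with the range
$\gamma<\frac12$. There K\"onig \cite{K1} conjectured that the stability constant equals
$\frac{4\gamma}{3+2\gamma}$ and is not attained, which Peteranderl, Wei and Wu \cite{PWW} proved
for $\gamma$ close to $\frac12$. Also, $1-\frac{4\gamma}{n+2\gamma+2}=\frac{1-\sigma}{n+1+\sigma}$,
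so by Theorem \ref{T4} the local analysis misses a factor $\log n$. For the dimension
dependence in the classical Sobolev inequality, see \cite{DEFFL}.
\end{rem}

\begin{rem}
Let $u$ be smooth with $\int e^u\xi\ud\xi=0$. Taking $f^{p-1}=e^u$ in Theorem \ref{T1} and
letting $\sigma\to0$ gives $\log\int e^{u-\bar u}\le\frac1{4\,n!}\int uP_nu$. This is the
Chang--Yang inequality, proved in \cite{OPS,Widom} for $n=1$, by Gui and Moradifam \cite{GM} for
$n=2$, and by Gui, Li, Wei and Ye \cite{GLWY} for $n\ge3$.
\end{rem}

The proof of Theorem \ref{T2} uses the second variation method of Frank and Lieb \cite{FL}. For
$n\ge3$ it adapts the argument of \cite{GLWY}: the identity \eqref{Poh} and the eigenvalue bound
$m\le\frac1{n-1}$ below are analogues of results proved there for $\sigma=0$. Minimizing over
measures, and using variations transverse to the principal axis in low dimension, are ideas
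that also appear in the work of Wei, Yan and Ye \cite{WYY} on the sharp Aubin inequality
($\gamma=1$, $n\ge3$). The eigenvalue bound is empty for $n\le2$. For $n=1$ we use a maximum
principle for Fourier coefficients instead, and for $n=2$ the kernel identity \eqref{rot}.

Section \ref{S2} collects the spectral and conformal facts that we need. Theorems \ref{T1} and
\ref{T2} are proved in Section \ref{S3}, and Theorems \ref{T3} and \ref{T4} in Section \ref{S4}.

\section{Preliminaries}\label{S2}

Throughout, $\tau=1-\sigma$ and $t=\xi\cdot\eta$, and $(a)_l$ is the rising factorial. The
component in $\mathscr H_l$ of a function or measure $\mu$ is denoted by $\mu_l$. We call $\mu$
\emph{centered} if $\int\xi\ud\mu=0$, and we identify densities with measures.

\subsection{Funk--Hecke formula}

For $\alpha>0$, the kernel $(1-t)^\alpha$ acts on $\mathscr H_l$ as multiplication by
\begin{equation}\label{FH}
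2^\alpha\frac{\Gamma(n)\Gamma(\frac n2+\alpha)}{\Gamma(\frac n2)\Gamma(n+\alpha)}\cdot
\frac{(-\alpha)_l}{(n+\alpha)_l};
\end{equation}
see \cite{Beckner,FL}. Put $\kappa=2^\tau c_*$ and $K(t)=\kappa(1-t)^\sigma$. The eigenvalues of
$K$ and of $(1-t)K$ are
\[
k_l=\frac{(-\sigma)_l}{(n+\sigma)_l},\qquad
k_l'=(2-q)\frac{(-1-\sigma)_l}{(n+1+\sigma)_l}.
\]
Thus $k_0=1$, $k_l<0$ for $l\ge1$, and $k_l'>0$ for $l\ge2$. Since $k_0=1$, Jensen's inequality
gives $\kappa>1$. We also have
\begin{equation}\label{chord}
K(t)\ge c_*(1-t),\qquad\text{with equality only at }t=\pm1,
\end{equation}
so $c_*<1$. Moreover,
\begin{equation}\label{cstar}
c_*\le1-\tfrac\tau2\quad\text{for }n\ge2,\qquad\text{with equality for }n=2 .
\end{equation}
Indeed, given $r=|(\xi_1,\xi_2,\xi_3)|\le1$, the coordinate $\xi_1$ is uniform on $[-r,r]$, so
$\kappa^{-1}\ge\frac12\int_{-1}^1(1-s)^\sigma\mathrm ds$ by concavity.

Define $K\mu=\int K(t)\ud\mu(\eta)$ and
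\[
I(\mu)=\int K\mu\ud\mu=\sum_lk_l\|\mu_l\|_2^2,\qquad
Q(f)=\frac{a_{2\gamma}(f)}{|S_\gamma|}=\sum_l\lambda_l\|f_l\|_2^2,\qquad\lambda_l=-\frac1{k_l}.
\]
The left side of \eqref{HLS} is $I(g)$, and $\Def(f)=|S_\gamma|(Q(f)+\|f\|_p^2)$. We have
$Q(f-\bar f)=Q(f)+\bar f^2$, and $Q^{1/2}$ is equivalent to the $H^\gamma$ norm on functions of
mean zero. For a finite measure $\mu$ we have $K\mu\in H^\gamma$ and $Q(f,K\mu)=-\int f\ud\mu$.
If $\mu$ is a probability measure, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big|\bar f-\int f\ud\mu\Big|^2\le(1-I(\mu))\,Q(f-\bar f).
\end{equation}

\subsection{Conformal transformations}

The quantities $Q(f)$ and $\|f\|_p$ are invariant under $f\mapsto f_\varphi$ \cite{FKT}. Dually,
$I(g)$ and $\|g\|_q$ are invariant under $g\mapsto g^\varphi=(\det\mathrm d\varphi)^{1/q}g\circ\varphi$.
This action extends to measures, and $(f^{p-1})^\varphi=f_\varphi^{\,p-1}$. The functions
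$1_{\varphi^{-1}}$ are exactly
\[
v_\zeta(\xi)=\big(\sqrt{1+|\zeta|^2}-\zeta\cdot\xi\big)^\sigma,\qquad\zeta\in\R^{n+1}.
\]
If $1_{\varphi^{-1}}=v_\zeta$, a change of variables gives
\begin{equation}\label{conf}
\int\mathrm d\mu^\varphi=\int v_\zeta\ud\mu,\qquad\int f_\varphi^{\,a}=\int f^av_\zeta^{\,p-a}
\quad(a\in\R).
\end{equation}
The map $h\mapsto h_\varphi$ preserves the family $\{v_{\zeta'}\}$ and sends $v_\zeta$ to $1$,
where the tangent space of the family is $\mathscr H_1$. Hence $\mu^\varphi$ is centered if and
only if $\zeta$ is a critical point of $\zeta\mapsto\int v_\zeta\ud\mu$. For $0<f\in H^\gamma$, put
\[
F(\zeta)=-Q(f,v_\zeta)=\int fv_\zeta^{\,p-1}=\overline{f_\varphi},\qquad\mathsf m(f)=\min F>0 .
\]
The minimum exists because $F\ge\min f\cdot\int v_\zeta\to\infty$ as $|\zeta|\to\infty$.

\begin{lem}\label{Ldist}
We have $\mathsf d(f)=|S_\gamma|(Q(f)+\mathsf m(f)^2)
=\min_\varphi a_{2\gamma}(f_\varphi-\overline{f_\varphi})$.
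\end{lem}
\begin{proof}
Since $Q(v_\zeta)=-1$ for all $\zeta$, the function $f-cv_\zeta$ is orthogonal to
$T_{cv_\zeta}\mathcal M$ exactly when $c=F(\zeta)$ and $\nabla F(\zeta)=0$. For every $\zeta$ we
have $Q(f-F(\zeta)v_\zeta)=Q(f)+F(\zeta)^2$, and the least critical value of $F$ is $\mathsf m(f)$.
\end{proof}

\section{The centered reversed HLS inequality}\label{S3}

\subsection{Minimizers and their variations}

For a measure $\mu\ge0$ with absolutely continuous part $g$, let
$J(\mu)=I(\mu)-(1-c_*)\|g\|_q^2$. This functional is conformally invariant and homogeneous of
degree two. It is weakly lower semicontinuous, because $s\mapsto s^q$ is concave and sublinear.
Hence it attains its minimum $c$ over centered probability measures, and $c\le J(1)=c_*$.

\begin{pro}\label{P}
If $\mu$ is a minimizer and $g\not\equiv0$, then $\mu$ is the uniform measure.
\end{pro}

We fix such a minimizer. Let $M=\int\xi\xi^T\mathrm d\mu$, with eigenvalues
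$m=m_1\ge\dots\ge m_{n+1}\ge0$ of sum $1$; note that $m<1$. Set
\[
w=K\mu-c,\qquad C_g=(1-c_*)\|g\|_q^{2-q},\qquad\psi(s)=\frac{s^2}{1-\tau s},\qquad
\E[\,\cdot\,]=\iint\cdot\;\mathrm d\mu(\xi)\ud\mu(\eta).
\]

\begin{lem}\label{LEL}
We have $\mu=g\ud\xi$ with $g$ smooth and positive, and
\begin{equation}\label{EL}
w=C_gg^{q-1},\qquad g\nabla w=-\tfrac\sigma n\nabla(gw).
\end{equation}
If $e$ is a unit eigenvector of $M$ with eigenvalue $m_i$, and $x=e\cdot\xi$, $x'=e\cdot\eta$, then
\begin{gather}
\E[Kxx']+(1-q)\int gwx^2+c\sigma\psi(m_i)\ge0,\label{stab}\\
\E\Big[K\frac{(x-x')^2}{2(1-t)}\Big]=cm_i+\frac1n\int gw(1-x^2).\label{Poh}
\end{gather}
\end{lem}
\begin{proof}
Let $\mu_\e=\mu+\e\phi\ud\xi\ge0$ with $\phi$ bounded, and let $b=\int\phi\,\xi\ud\xi$. We have
\[
v_\zeta=1-\sigma\zeta\cdot\xi+\tfrac\sigma2\big(|\zeta|^2-\tau(\zeta\cdot\xi)^2\big)+O(|\zeta|^3).
\]
By the implicit function theorem, $\int v_\zeta\ud\mu_\e$ has a critical point near $0$. So some
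$\mu_\e^\varphi$ is centered, with mass
\[
X_\e=1+\e\bar\phi-\tfrac\sigma2\e^2\,b\cdot(\mathrm{Id}-\tau M)^{-1}b+O(\e^3),
\]
and minimality gives $J(\mu_\e)\ge cX_\e^2$.

Taking $\phi\ge0$ and $\e\downarrow0$, monotone convergence yields $w\ge C_gg^{q-1}$ a.e. In
particular $w\ge0$ everywhere. On the other hand, $\int w\ud\mu=I(\mu)-c=C_g\int g^q$. Hence
$w=C_gg^{q-1}$ a.e., and the singular part of $\mu$ is carried by $\{w=0\}$. But
\[
w(\xi)=\int\big(K(t)-c_*(1-t)\big)\ud\mu(\eta)+c_*-c>0
\]
by \eqref{chord}. So there is no singular part, and $g$ is continuous and positive. Since $K$
maps $H^r$ to $H^{r+2\gamma}$, $g$ is smooth. This proves \eqref{EL}.

Now take $\phi=gx$, so that $\bar\phi=0$ and $b=m_ie$. The coefficient of $\e^2$ in
$J(\mu_\e)-cX_\e^2$ is the left side of \eqref{stab} minus $(2-q)(\int gwx)^2/\int gw$. This
proves \eqref{stab}.

Finally, let $V=x\nabla x$, so $\operatorname{div}V=1-(n+1)x^2$. By \eqref{EL},
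$\int gV\cdot\nabla w=\frac\sigma n\int gw\operatorname{div}V$. The symmetrization in $(\xi,\eta)$ of
$V\cdot\nabla_\xi t=x(x'-xt)$ is $\frac12(1-t)(x^2+x'^2)-\frac12(x-x')^2$, and $K'=-\sigma K/(1-t)$.
Therefore
\[
\int gV\cdot\nabla w=\sigma\,\E\Big[K\frac{(x-x')^2}{2(1-t)}\Big]-\sigma\,\E[Kx^2].
\]
As $\E[Kx^2]=\int gwx^2+cm_i$, we obtain \eqref{Poh}.
\end{proof}

\subsection{First case: $n=1$}

Write $g=\sum\hat g_le^{il\vartheta}$, so $\hat g_0=1$ and $\hat g_{\pm1}=0$. Let $A_l=-k_{|l|}$,
which is positive for $l\ne0$. The $N$-th Fourier coefficient of $\sigma(gw)'+gw'=0$ is
$\sum_l(N\sigma+l)\hat w_l\hat g_{N-l}=0$, where $\hat w_0=1-c$ and $\hat w_l=-A_l\hat g_l$ for
$l\neq0$. Pairing $l=-j$ with $l=N+j$, we get for $N\ge2$
\begin{equation}\label{rec}
\Lambda_N(c)\,\hat g_N=\sum_{l=2}^{N-2}(N\sigma+l)A_l\,\hat g_l\hat g_{N-l}
+\sum_{j\ge2}B_{N,j}\,\hat g_{-j}\hat g_{N+j},
\end{equation}
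where
\[
\Lambda_N(c)=N\sigma(1-c)-N(1+\sigma)A_N,\qquad
B_{N,j}=(N\sigma+N+j)A_{N+j}-(j-N\sigma)A_j .
\]

\textbf{Step 1: $B_{N,j}>0$.} This is clear for $j\le N\sigma$. Put $\alpha=\sigma+\frac12$,
$X=j+\frac N2$ and $s_i=i-\frac{N-1}2$. Then
\begin{equation}\label{B}
B_{N,j}=A_j(X+N\alpha)\Big(\prod_{i=0}^{N-1}\frac{X+s_i-\alpha}{X+s_i+\alpha}
-\frac{X-N\alpha}{X+N\alpha}\Big).
\end{equation}
The function $\ell(s)=\log\frac{s+\alpha}{s-\alpha}$ is strictly convex for $s>\alpha$. The $s_i$
are symmetric about $0$, and $2\alpha>1$. So for $j>N\sigma$, that is $X>N\alpha$,
\[
\sum_i\ell(X+s_i)<\sum_i\ell(X+2\alpha s_i)=\log\frac{X+N\alpha}{X-N\alpha},
\]
which proves the claim.

\textbf{Step 2: Comparison sequences.} Let $\omega_j=1$ for even $j$. For odd $j$, let
$\omega_j=j^2-1$ if $N$ is odd and $\omega_j=0$ if $N$ is even. We claim that
\begin{equation}\label{comp}
\Lambda_N(c_*)\,\omega_N=\sum_{l=2}^{N-2}(N\sigma+l)A_l\,\omega_l\omega_{N-l}
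+\sum_{j\ge2}B_{N,j}\,\omega_j\omega_{N+j}.
\end{equation}
The bracket in \eqref{B} is $O(j^{-3})$, because $\sum s_i=0$. Hence
$B_{N,j}=O(j^{-3-2\operatorname{Re}\sigma})$, locally uniformly for complex $\sigma$ with
$\operatorname{Re}\sigma>0$, and both sides of \eqref{comp} are analytic there. It therefore
suffices to check \eqref{comp} for real $\sigma>\frac32$. By \eqref{FH},
$\sum A_le^{il\vartheta}=-2c_*|\sin\frac\vartheta2|^{2\sigma}$. Evaluating this function and its
second derivative at $0$ and $\pi$ gives
\[
\sum_{l\text{ odd}}A_l=-\sum_{l\text{ even}}A_l=c_*,\qquad
\sum_{l\text{ odd}}l^2A_l=-\sum_{l\text{ even}}l^2A_l=\frac{\sigma c_*}2 .
\]
Since $A_{-l}=A_l$, it follows for either parity of $N$ that
\[
\sum_{l\in\mathbb Z}(N\sigma+l)A_l\,\omega_l\omega_{N-l}=-N\sigma c_*\omega_N,
\]
with absolute convergence. Grouping the terms as in \eqref{rec} gives \eqref{comp}.

\textbf{Step 3: Maximum principle.} By Steps 1 and 2, $\Lambda_N(c)\ge\Lambda_N(c_*)>0$. Let
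\[
\beta_0=\max_{j\ge2\text{ even}}|\hat g_j|<1,\qquad
\beta_1=\max_{j\ge3\text{ odd}}\frac{|\hat g_j|}{j^2-1}.
\]
Choose an odd $N$ attaining $\beta_1$. Each product in \eqref{rec} has one even and one odd
index, so \eqref{comp} gives $\beta_1\le\beta_0\beta_1$. Thus $\beta_1=0$. Choosing an even $N$
attaining $\beta_0$, we then get $\beta_0\le\beta_0^2$. Hence $g\equiv1$.

\subsection{Second case: $n\ge3$}

The next lemma will also be used for $n=2$. Let $\delta_i=m_i-\frac1{n+1}$ and
$D=\sum\delta_i^2$. Since $g_2=\frac{(n+1)(n+3)}2\,\xi\cdot(M-\frac{\mathrm{Id}}{n+1})\xi$, we have
$\|g_2\|_2^2=\frac{(n+1)(n+3)}2D$. Define
\[
\chi(s)=\frac{\frac12-s}{1-\tau s},
\]
which is concave and decreasing on $[0,1]$.

\begin{lem}\label{Leig}
Let $n\ge2$. Then
\begin{equation}\label{eig}
nm\Big[\Big(\frac2{1+m}\Big)^\tau-1\Big]\le(2^\tau-1)(1-m),
\end{equation}
and $m\le\frac1{n-1}$. If $g\not\equiv1$, then $D>0$ and
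\begin{equation}\label{trace}
\sum_i\delta_i^2\chi(m_i)\le\frac{1+\tau}{(n+2-\tau)(n+3-\tau)}\,D .
\end{equation}
\end{lem}
\begin{proof}
Let $e$ correspond to $m$. As $g$ is centered, $\E[(x-x')^2]=2m$ and
$\E[(1-t)(x-x')^2]=2m(1+m)$. We have $K/(1-t)=c_*(\frac2{1-t})^\tau$, so by Jensen's inequality
the left side of \eqref{Poh} is at least $c_*m(\frac2{1+m})^\tau$. Jensen's inequality also
gives $w\le\kappa-c$. Thus
\[
nc_*m\Big(\frac2{1+m}\Big)^\tau\le2^\tau c_*(1-m)+c\big((n+1)m-1\big),
\]
and \eqref{eig} follows from $c\le c_*$. Since $s^\tau-1\ge(2^\tau-1)(s-1)$ on $[1,2]$, we get
$nm\le1+m$.

Now sum \eqref{stab} over an eigenbasis. This gives
\[
\sum_{l\ge2}\big(k_l'-(2-q)k_l\big)\|g_l\|_2^2\le c\sigma\Big(\sum_i\psi(m_i)-\frac1{n+\sigma}\Big)
=c\sigma\frac{(n+1)^2}{(n+\sigma)^2}\sum_i\frac{\delta_i^2}{1-\tau m_i}.
\]
All coefficients on the left are positive, so $D=0$ forces $g\equiv1$. The term $l=2$ equals
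$\sigma\frac{(n+1)^2}{(n+\sigma)^2}RD$, where
\[
R=\frac{(n+3)(n+2\sigma)}{(n+1+\sigma)(n+2+\sigma)}=1-\frac{\tau(1+\tau)}{(n+2-\tau)(n+3-\tau)}.
\]
By \eqref{cstar}, $\frac c{1-\tau m_i}\le1-\tau\chi(m_i)$, and \eqref{trace} follows.
\end{proof}

Suppose that $g\not\equiv1$. If $n\ge4$, then $\chi(m_i)\ge\chi(\frac13)\ge\frac16$, while the
coefficient on the right of \eqref{trace} is at most $\frac1{15}$. This is a contradiction.

Let $n=3$, so $|\delta_i|\le\frac14$. Put $\chi_*=\frac14\chi(\frac16)=\frac1{2(6-\tau)}$,
$P=\sum\delta_i^+$ and $P'=\min\{P,\frac14\}$. The function $s^2(\chi(\frac14-s)-\chi_*)$ is
convex on $[0,\frac14]$, and at most three of the $\delta_i$ are negative. The positive ones are
at most $P'$, and the sum of their squares is at most $P^2$. Hence
\[
\sum_i\delta_i^2(\chi(m_i)-\chi_*)\ge P^2\Big[\tfrac13\big(\chi(\tfrac14-\tfrac{P'}3)-\chi_*\big)
+\min\big\{0,\chi(\tfrac14+P')-\chi_*\big\}\Big].
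\]
The bracket is concave in $P'$, positive at $0$ and zero at $\frac14$. So the left side is
nonnegative. This contradicts \eqref{trace}, because $\chi_*>\frac{1+\tau}{(5-\tau)(6-\tau)}$.

\subsection{Third case: $n=2$}

Suppose again that $g\not\equiv1$. Since
$\chi(\frac25)=\frac1{10-4\tau}>\frac{1+\tau}{(4-\tau)(5-\tau)}$, \eqref{trace} gives $m>\frac25$.
Set
\[
z=\tfrac32(1-m)\in(0,\tfrac9{10}),\qquad y=1-z,\qquad D_\perp=\tfrac12(m_2-m_3)^2,
\]
so that $D=\frac23y^2+D_\perp$. Here $c_*=\frac{1+\sigma}2$ and $1-q=\frac\sigma{2+\sigma}\le\frac13$.

\textbf{Step 1: $z>\sigma y$.} Otherwise $\delta:=1-m\le\delta_0:=\frac{2\sigma}{3(1+\sigma)}$.
From \eqref{eig} and two terms of the binomial series of $(1-\frac\delta2)^{-\tau}-1$,
\begin{equation}\label{small}
(1-\delta)\Big(1+\frac{2-\sigma}4\,\delta\Big)\le\frac{2^\tau-1}\tau .
\end{equation}
The left side decreases in $\delta$. Since $(2-\sigma)\delta_0\le\frac43\sigma-\sigma^2$, it is at
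least
\[
1-\sigma\,\frac{2+\frac73\sigma-\sigma^2}{6(1+\sigma)}>1-\sigma(0.37-0.07\sigma);
\]
the last inequality amounts to $0.22-\frac8{15}\sigma+0.58\sigma^2>0$. The right side of
\eqref{small} is $\sum_{j\ge0}\ell_j\tau^j$, where $\ell_j=(\log2)^{j+1}/(j+1)!$ and $\sum\ell_j=1$.
So it is at most
\[
1-\sigma\big[\ell_1+(1-\ell_0-\ell_1)(2-\sigma)\big]<1-\sigma(0.37-0.07\sigma),
\]
a contradiction.

\textbf{Step 2: A kernel identity.} Let $e$ correspond to $m$, and let $\partial$ be the angular
derivative in $\xi$ around the axis $e$. With $t_\perp=t-xx'$ we have
\[
\partial^2t=-t_\perp,\qquad(\partial t)^2=(1-t)(1-t+2t_\perp)-(x-x')^2 .
\]
The kernel $H=\frac{(1-t)K}{\sigma(1+\sigma)}$ satisfies $H'=-K/\sigma$ and $H''=K/(1-t)$. Hence
\begin{equation}\label{rot}
-\partial^2H+(1-t)K=K\frac{(x-x')^2}{1-t}-\Big(2+\frac1\sigma\Big)Kt_\perp .
\end{equation}
We apply $\E$ to \eqref{rot}. The left side gives
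$\sum_lk_l'\big(\|g_l\|_2^2+\frac{\|\partial g_l\|_2^2}{\sigma(1+\sigma)}\big)$, where
$\|\partial g_2\|_2^2=30D_\perp$, and we drop the terms $l\ge3$. On the right we use \eqref{Poh}
for $e$, and \eqref{stab} for the other two eigenvectors. Writing
\[
W=\int gw(1-x^2),\quad B=2m+(1+2\sigma)\big(\psi(m_2)+\psi(m_3)\big),\quad
\Pi=(2+\sigma)(3+\sigma)(4+\sigma),
\]
we obtain
\begin{equation}\label{master}
c_*\Big[\frac4{2+\sigma}+\frac{20\sigma(1+\sigma)}\Pi y^2+\frac{30(4+\sigma+\sigma^2)}\Pi D_\perp\Big]
\le\frac{3(1+\sigma)}{2+\sigma}W+cB .
\end{equation}

\textbf{Step 3: Bounds for $W$ and $B$.} By \eqref{EL} and H\"older's inequality,
$W\le\frac23C_gz^q$. Also
\[
(1-c_*)\|g\|_q^2=I(g)-c\le1-c-5|k_2|y^2,\qquad|k_2|=\frac{\sigma\tau}{(2+\sigma)(3+\sigma)}.
\]
Using $\|g\|_q^{2-q}\le\frac q2+\frac{2-q}2\|g\|_q^2$ and
$\frac{1+\sigma}{(2+\sigma)(3+\sigma)}\ge\frac16$, we find
\[
C_g\le\tfrac\tau2\big(1-\tfrac53(1-q)y^2\big)+\tfrac23(c_*-c).
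\]
Put $\omega=z^q(1-\frac53(1-q)y^2)$. The right side of \eqref{master} is then at most
\[
c_*\frac{2\tau}{2+\sigma}\,\omega+\frac89(c_*-c)+cB\le c_*\Big[\frac{2\tau}{2+\sigma}\,\omega+B\Big],
\]
because $B\ge2m+\frac12(1-m)^2>\frac89$. Next, $\frac12(m_2+m_3)=\frac z3\le\frac3{10}$, so
\[
\psi(m_2)+\psi(m_3)-2\psi(\tfrac z3)=\frac{D_\perp}{(1-\frac{\tau z}3)(1-\tau m_2)(1-\tau m_3)}
\le\frac{50D_\perp}{(7+3\sigma)(2+3\sigma)}.
\]
The resulting multiple of $D_\perp$ is absorbed by the left side of \eqref{master}, since
\[
3(7+3\sigma)(2+3\sigma)(4+\sigma+\sigma^2)-5(1+2\sigma)\Pi
=\tau(48+44\sigma-30\sigma^2-17\sigma^3)>0 .
\]
What remains is
\[
\frac4{2+\sigma}+\frac{20\sigma(1+\sigma)}\Pi y^2
\le\frac{2\tau}{2+\sigma}\,\omega+2-\frac43z+\frac{2(1+2\sigma)z^2}{3(3-\tau z)},
\]
which is equivalent to
\begin{equation}\label{last}
\frac{zy(1+\sigma z)}{3-\tau z}\le\omega-z+\frac{\sigma(2-\sigma)}{(3+\sigma)(4+\sigma)}y^2 .
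\end{equation}

\textbf{Step 4: Conclusion.} By convexity in the exponent and the AM--GM inequality,
\[
0\le z^q-z\le3(1-q)(z^{2/3}-z)\le(1-q)yz^{1/3}.
\]
Divide \eqref{last} by $(1-q)y$ and use Step 1. This gives
\[
z^{1/3}-\tfrac53yz+\tfrac13y\ge\frac{(2+\sigma)z(1+\sigma z)}{3\sigma}>\tfrac13(2y+z+2z^2),
\]
that is, $z^{1/3}>\frac13+\frac53z-z^2$. But the tangent lines of $z^{1/3}$ at $\frac18$ and $1$ give
\[
z^{1/3}\le\min\{\tfrac13+\tfrac43z,\ \tfrac23+\tfrac13z\}\le\tfrac13+\tfrac53z-z^2
\qquad(0\le z\le1).
\]
This contradiction completes the proof of Proposition \ref{P}.

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{P}, a minimizer $\mu$ is uniform or singular. In the singular case
$J(\mu)=I(\mu)\ge c_*$ by \eqref{chord}. So $c=c_*$ in both cases, which is \eqref{HLS}. A
probability density giving equality is a minimizer, hence constant. For optimality, let even
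probability densities concentrate on $\mu_0=\frac12(\delta_e+\delta_{-e})$. Then
$I\to I(\mu_0)=c_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $\zeta\mapsto\int f^{p-1}v_\zeta$ tends to infinity as $|\zeta|\to\infty$. A minimum
point provides $\varphi$. The second inequality in \eqref{main} is Lemma \ref{Ldist}. For the
first we may assume $\varphi=\mathrm{id}$ and $h=\bar f$, by invariance.

Let $g=f^{p-1}/\int f^{p-1}$ and $s=\|g\|_q\le1$. Then $\int fg=s\|f\|_p$, and Theorem \ref{T2}
gives $1-I(g)\le(1-c_*)(1-s^2)$. By \eqref{CS},
\[
\bar f\le s\|f\|_p+\sqrt{1-s^2}\,\sqrt{(1-c_*)Q(f-\bar f)}\le\sqrt{\|f\|_p^2+(1-c_*)Q(f-\bar f)} .
\]
Hence $Q(f)+\|f\|_p^2\ge c_*Q(f-\bar f)$. If $f$ is not constant, then $Q(f-\bar f)>0$ and the
inequality from Theorem \ref{T2} is strict, so this one is strict as well.

For optimality, let $x=e\cdot\xi$ and
\[
f_0=K\mu_0-c_*=\tfrac\kappa2\big((1-x)^\sigma+(1+x)^\sigma-2^\sigma\big)\ge0 .
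\]
This function is even, belongs to $H^\gamma$, and satisfies $\bar f_0=Q(f_0-\bar f_0)=1-c_*$. Since
$f_0\le C|\xi-e|^{2\sigma}$, we have $\int f_0^p=\infty$, and so $\|f_0+\e\|_p\to0$ as
$\e\downarrow0$. Thus $Q(f_0+\e)+\|f_0+\e\|_p^2\to c_*(1-c_*)=c_*Q(f_0-\bar f_0)$.
\end{proof}

\section{The Bianchi--Egnell constant}\label{S4}

Call $0<f\in H^\gamma$ \emph{normalized} if $F\ge F(0)=1$. Every positive function becomes
normalized after a conformal transformation and a scaling. A normalized $f$ has $\bar f=1$ and
$f_1=0$, and we write $d=d(f)=Q(f-1)=Q(f)+1$. By Lemma \ref{Ldist},
\[
\theta:=1-\cBE=\sup\Big\{\frac{1-\|f\|_p^2}{d(f)}:f\not\equiv1\text{ normalized}\Big\},\qquad
\frac{\lambda_1}{\lambda_2}=1-\frac{4\gamma}{n+2\gamma+2},
\]
where $\lambda_1=1-p$.

\subsection{Existence of an optimizer}

The difficulty pointed out in \cite{K} is that a minimizing sequence might develop a zero. The
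next lemma excludes this.

\begin{lem}\label{Lpos}
If $f$ is normalized, then $f\ge e^{-16(1+d)}$.
\end{lem}
\begin{proof}
Fix $\xi$. Let $V_s=v_{(\sinh s)\xi}=(e^su+e^{-s}(1-u))^\sigma$, where $u=\frac{1-t}2$, and let
$\phi(s)=\int V_s$. With $\phi_\infty=\int u^\sigma\le1$, we have for $s\ge0$
\[
\phi_\infty e^{\sigma s}\le\phi(s)\le\min\{e^{\sigma s},\ \phi_\infty e^{\sigma s}+e^{-\sigma s}\}.
\]
Conformal invariance gives $Q(V_s,V_{s'})=-\phi(|s-s'|)$. The function $b=K\delta_\xi$ satisfies
$\bar b=1$, $Q(b)=0$ and $Q(V_s,b)=-e^{-\sigma s}$. Put
\[
T=\frac{16(1+d)}\sigma,\qquad\lambda=\int_0^T\phi(s)\ud s\le\frac{e^{\sigma T}}\sigma,\qquad
h=\int_0^TV_s\ud s-\lambda b .
\]
Then $\bar h=0$ and
\begin{align*}
Q(h)&=\int_0^T\!\!\int_0^T\big(2\phi(s)e^{-\sigma s'}-\phi(|s-s'|)\big)\ud s\ud s'\\
&\le\int_0^T\!\!\int_0^T\big(e^{-\sigma|s-s'|}+2e^{-\sigma(s+s')}\big)\ud s\ud s'\le\frac{4T}\sigma .
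\end{align*}
Since $F\ge1$, we get $T-\lambda f(\xi)\le-Q(f-1,h)\le\sqrt{4dT/\sigma}\le T/2$. Therefore
$f(\xi)\ge T/(2\lambda)\ge e^{-\sigma T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1: $\theta>\lambda_1/\lambda_2$.} For $n\ge2$ this is Theorem A(ii). For $n=1$, let
\[
f=1+\e\cos2\vartheta+\beta\e^2\cos4\vartheta,\qquad\beta=-\frac{(2-\sigma)(3-\sigma)}{24\sigma}.
\]
The function $F_1(\zeta)=\int v_\zeta^{\,p-1}=\int v_\zeta$ exceeds $\|v_\zeta\|_p=1$ for
$\zeta\ne0$, has a nondegenerate minimum at $0$, and tends to infinity. Since $f-1$ is orthogonal
to $\mathscr H_0\oplus\mathscr H_1$, we have $|F-F_1|\le C|\e|\min\{|\zeta|^2,F_1\}$. So $f$ is
normalized for small $\e$. Taylor expansion gives
\[
1-\|f\|_p^2=\lambda_1\Big[\frac{\e^2}2+\e^4\Big(\frac{\beta^2}2-\frac{(2-p)\beta}4
+\frac{(2-p)(1+p)}{32}\Big)\Big]+O(\e^5),
\]
while $d=\frac12\lambda_2\e^2+\frac12\lambda_4\beta^2\e^4$. Here $p=-\frac1\sigma$ and
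$\frac{\lambda_4}{\lambda_2}=\frac{(3+\sigma)(4+\sigma)}{(2-\sigma)(3-\sigma)}$. Hence, for small
$\e\neq0$,
\[
1-\|f\|_p^2-\frac{\lambda_1}{\lambda_2}\,d=\frac{\lambda_1(2-p)(1+\sigma)}{192}\,\e^4+O(\e^5)>0 .
\]

\textbf{Step 2: Attainment.} Let $f^{(k)}$ be a normalized maximizing sequence for $\theta$, with
$d_k=d(f^{(k)})$. The $d_k$ are bounded, since the quotient is at most $1/d_k$. If $d_k\to0$ along
a subsequence, then $f^{(k)}\to1$ uniformly and
\[
1-\|f^{(k)}\|_p^2=(\lambda_1+o(1))\|f^{(k)}-1\|_2^2\le\Big(\frac{\lambda_1}{\lambda_2}+o(1)\Big)d_k,
\]
contrary to Step 1. So along a subsequence $d_k\to d_\infty>0$, and $f^{(k)}\to f$ weakly in
$H^\gamma$ and uniformly. By Lemma \ref{Lpos}, $f$ is positive. It is normalized, and
$1-\|f\|_p^2=\theta d_\infty\ge\theta d(f)$. In particular $f\not\equiv1$, and $f$ is an optimizer.

Applying the strict inequality in Theorem \ref{T1} to $f$ gives $\cBE>c_*$.
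\end{proof}

\subsection{Large dimensions}

In this subsection, constants depend only on $\sigma$. To bound $\theta$ from above, we raise the
exponent from $p$ to $0$ in unit steps, choosing the best conformal transformation at each step.
The densities that arise satisfy a much better reversed HLS inequality.

\begin{lem}\label{Limp}
Let $10\le\beta\le n$, and let $\mu$ be a continuous positive probability density such that
\begin{equation}\label{Fr}
\int(1-r\,e\cdot\xi)^{-\beta}\ud\mu\le(1-r^2)^{-\beta/2}\qquad\text{for all }e\in\Sp^n,\ 0\le r<1 .
\end{equation}
Then $\int(1-e\cdot\xi)^{-4}\ud\mu\le C$ for all $e$, and
$1-I(\mu)\le\frac{C_1}\beta(1-\|\mu\|_q)$.
\end{lem}
\begin{proof}
Letting $r\to0$ shows that $\mu$ is centered. The choice $r=\beta^{-1/2}$ gives
$\int e^{\sqrt\beta\,e\cdot\xi}\ud\mu\le2$, so $\int(e\cdot\xi)^4\ud\mu\le C\beta^{-2}$. The choice
$r=1-\delta$ gives $\mu\{1-e\cdot\xi\le\delta\}\le(2\delta)^{\beta/2}$, which proves the first claim.

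Let $U=1-K\mu$ and $\rho^2=1-I(\mu)=\int U\ud\mu$, and note that $\int U=0$. The sequence
$l(l+n-1)|k_l|$ decreases for $l\ge2$ and is at most $\frac1n$ at $l=2$. Hence
$\|\nabla U\|_2^2\le\rho^2/n$. For a unit tangent vector $e'$ at $\xi$, centering gives
\[
\nabla^2U(e',e')=\int\big[(K'(t)-K'(0))\,t-K''(t)(e'\cdot\eta)^2\big]\ud\mu(\eta).
\]
The integrand is bounded in absolute value by $C(t^2+(e'\cdot\eta)^2)(1-t)^{-2}$. So
$|\nabla^2U(e',e')|\le C/\beta$ by the Cauchy--Schwarz inequality. Let $W_2$ be the quadratic
Wasserstein distance between $\mathrm d\xi$ and $\mu$. Taylor's formula along an optimal coupling
gives $\rho^2\le\rho W_2/\sqrt n+CW_2^2/\beta$, and therefore $\rho^2\le CW_2^2/\beta$.

It remains to bound $W_2$. We recall the argument for a known dimensional Talagrand inequality
(cf.\ \cite[Chapter 22]{V}). By \cite{CMS}, the optimal map from $\mathrm d\xi$ to $\mu$ is
$T=\exp\nabla\Psi$ with $\Psi$ semiconvex. Almost everywhere, with $r=|\nabla\Psi|<\pi$,
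\[
\mathcal J:=\frac1{\mu\circ T}=\Big(\frac{\sin r}r\Big)^{n-1}\det(\mathcal H+\nabla^2\Psi),
\qquad\mathcal H+\nabla^2\Psi\ge0,
\]
where $\mathcal H$ has the eigenvalues $1$ and, $n-1$ times, $r\cot r\le1-\frac{r^2}3$. The
pointwise Laplacian satisfies $\int\Delta\Psi\le0$, so the AM--GM inequality gives
$\int\mathcal J^{1/n}\le1-\frac{n-1}{3n}W_2^2$. Since $n(1-q)\le1$, concavity yields
\[
\|\mu\|_q\le\int\mu^q=\int\mathcal J^{1-q}\le1+n(1-q)\Big(\int\mathcal J^{1/n}-1\Big)
\le1-\frac\sigma9W_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Since $\lambda_1/\lambda_2<\theta<1$, we may assume that $n$ is large. For the upper bound, let $f$
be normalized. We may assume $d\le n$, as otherwise the quotient is at most $\frac1n$. Because
$1-\|f\|_p^2\le\frac{2\sigma}n\log\int f^p$, it suffices to prove
\begin{equation}\label{goal}
\log\int f^p\le Cd\log n .
\end{equation}

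\textbf{Step 1: One change of exponent.} For $p\le a\le-1$ and $\tilde f=f_\varphi$, put
\[
\mu=\frac{\tilde f^a}{\int\tilde f^a},\qquad A=\int\tilde f\ge1,\qquad
Y=-\log\int\tilde f\ud\mu=\log\int\tilde f^a-\log\int\tilde f^{a+1}.
\]
Since $aq\le a+1$, monotonicity of the means $\|\tilde f\|_r$ in $r$ gives
\[
1\ge\|\mu\|_q\ge\frac{\|\tilde f\|_{a+1}^a}{\int\tilde f^a}=\frac{e^{-Y}}{\|\tilde f\|_{a+1}}
\ge\frac{e^{-Y}}A,
\]
where $\|\cdot\|_0$ is the geometric mean. Suppose that $1-I(\mu)\le\e(1-\|\mu\|_q)$. Then
\eqref{CS} and $Q(\tilde f-A)=d-1+A^2$ imply
\begin{equation}\label{step}
e^{-Y}\ge(1-\e)A+\e\,\frac{1-d}A .
\end{equation}
In particular $e^{-Y}\ge1-\e d$ if $A=1$ or $\e\le\frac12$.

\textbf{Step 2: The first steps.} Fix an integer $j_0$ with $\sigma j_0\ge\max\{10,2C_1\}$. For
$a=p,\dots,p+j_0-1$ take $\varphi=\mathrm{id}$, so that $A=1$. The reversed HLS inequality
$I(\mu)\ge\|\mu\|_q^2$ of \cite{DZ} allows $\e=2$, so $Y\le4d$ if $d\le\frac14$. If $d>\frac14$,
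Lemma \ref{Lpos} gives $Y\le80d$. With $Z(a)=\sup_\varphi\int f_\varphi^{\,a}$, we conclude that
\[
\log\int f^p\le80j_0d+\log Z(p+j_0).
\]

\textbf{Step 3: The later steps.} Let $p+j_0\le a\le-1$ and $\beta=n+a\sigma\in[\sigma j_0,n)$. By
\eqref{conf} the supremum $Z(a)$ is attained, since $\int v_\zeta^{\,p-a}\to0$ as
$|\zeta|\to\infty$. Let $\tilde f$ attain it. Then $\log Z(a)\le\log Z(a+1)+Y$, and maximality is
exactly \eqref{Fr}. By Lemma \ref{Limp} we can take $\e=C_1/\beta\le\frac12$ in Step 1. Hence
\begin{equation}\label{Y1}
Y\le2C_1d/\beta\qquad\text{if }\beta\ge2C_1d .
\end{equation}
If $\beta<2C_1d$, then $d>1$, and we claim that
\begin{equation}\label{Y2}
Y\le C\log(2+d).
\end{equation}
We may assume $Y\ge0$. Then \eqref{step} with $\e=\frac12$ gives $A\le1+\sqrt d$, and so
$Q(\tilde f-A)\le4d$. For $0<r<1$ let $K_r(t)=\kappa(1-rt)^\sigma$. The inequality
$-Q(\tilde f,v_\zeta)\ge1$, integrated over $\zeta=r\xi/\sqrt{1-r^2}$ with respect to
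$\mathrm d\mu(\xi)$, gives
\[
-Q(\tilde f,K_r\mu)\ge(1-r)^{\sigma/2}.
\]
The kernels $K_r-K$ and $\kappa-K_r$ are power series in $t$ with nonnegative coefficients, hence
positive semidefinite. So the eigenvalues $\nu_l$ of $K_r-K$ are nonnegative, and $\nu_l\le|k_l|$
for $l\ge1$. By concavity and the first claim of Lemma \ref{Limp},
\[
E:=\sum_{l\ge0}\nu_l\|\mu_l\|_2^2=\iint(K_r-K)\ud\mu\ud\mu
\le C(1-r)\iint(1-t)^{\sigma-1}\ud\mu\ud\mu\le C(1-r).
\]
It follows that $-Q(\tilde f,(K_r-K)\mu)\le AE+\sqrt{4dE}\le C_2\sqrt{d(1-r)}$ for some $C_2\ge1$.
As $-Q(\tilde f,K\mu)=e^{-Y}$, we obtain
\[
e^{-Y}\ge(1-r)^{\sigma/2}-C_2\sqrt{d(1-r)} .
\]
Choosing $(1-r)^\tau=1/(4C_2^2d)$ proves \eqref{Y2}.

\textbf{Step 4: Summation.} Apply Step 3 with $a=p+j$, that is $\beta=\sigma j$, for all $j\ge j_0$
such that $a\le-1$. The terms \eqref{Y1} sum to at most $Cd\log n$. There are at most
$2C_1d/\sigma$ terms \eqref{Y2}, and each is at most $C\log n$. We arrive at an exponent
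$a'\in(-1,0]$, where $Z(a')\le Z(-1)^{|a'|}$ by Jensen's inequality. Step 3 with $a=-1$ and
$Z(0)=1$ gives $\log Z(-1)\le Cd\log n$. This proves \eqref{goal}.

\textbf{Step 5: The lower bound.} Let $f=1-\frac\sigma2x^2$ with $x=e\cdot\xi$. Up to an orthogonal
map, every conformal transformation has the form
\[
\varphi(\xi)=\frac{\sqrt{1-r^2}\,\xi^\perp+(s+r)e'}{1+rs},\qquad s=e'\cdot\xi,\quad\xi^\perp=\xi-se',
\]
with $|e'|=1$ and $0\le r<1$. Then $f_\varphi=(1-r^2)^{-\sigma/2}G$, where
$G=(1+rs)^\sigma f\circ\varphi$ depends only on $s$ and $s'=e\cdot\xi^\perp$. The function $G$ is
uniformly bounded on the sphere, and its first two derivatives in $(s,s')$ are uniformly bounded
for $|s|\le\frac12$, $|s'|\le1$. The variables $s,s'$ have mean zero and variance at most
$\frac1n$, so $\int G\ge G(0,0)-C/n$. Since
\[
G(0,0)\ge1-\tfrac\sigma2r^2\ge\max\{\tfrac12,(1-r^2)^{\sigma/2}\},
\]
we get $\mathsf m(f)\ge1-C/n$.

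The density of $x$ is at least $C^{-1}\sqrt n\,(1-x^2)^{n/2}$, and $f^p\ge e^{nx^2/2}$. Integrating
over $|x|\le n^{-1/4}$ gives $\int f^p\ge n^{1/4}/C$. Therefore
\[
\mathsf m(f)^2-\|f\|_p^2\ge\frac{\sigma\log n}{2n}-\frac Cn .
\]
Finally,
\[
Q(f)+\mathsf m(f)^2\le Q(f-\bar f)=\frac{\sigma^2\lambda_2\,n}{2(n+1)^2(n+3)}\longrightarrow
\frac\sigma{2\tau}.
\]
By Lemma \ref{Ldist}, $\theta\ge(\tau-o(1))\frac{\log n}n$.
\end{proof}

\end{document}
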